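\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\KN}{\mathbb K_N}
\newcommand{\KT}{\mathbb K_T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\top}}
\newcommand{\toP}{\xrightarrow{P}}
\newcommand{\tod}{\xrightarrow{d}}
\newcommand{\tods}{\xrightarrow{d^*}}

\title{Bootstrap Validity under Two-way Clustering with Dependent Common Effects: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of validity for the projection-based wild bootstrap of Hounyo and Lin (2026). We condition on the multipliers instead of the data, so that one central limit theorem serves both the estimator and its bootstrap version and also yields consistency of the long-run variance estimators. The argument covers the oracle and hybrid procedures in all four feasible regimes, provided no linear combination of the scores lies in the fifth, and it needs weaker bandwidth conditions. We do not prove the original theorems in their full printed generality, because in that generality they are false. Each restriction we add comes with a counterexample. In particular, no procedure that knows only the data and the variance components is uniformly consistent over all five regimes.

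\medskip\noindent\textbf{JEL Classification}: C15, C23

\noindent\textbf{Keywords}: Dependent wild bootstrap, mixing, two-way clustering, uniform consistency.
\end{abstract}

\section{Introduction}

When observations share row and column shocks, the least squares estimator can have a Gaussian or a non-Gaussian limit, depending on the strength of those shocks (Menzel, 2021). Hounyo and Lin (2026), henceforth HL, let the row shocks be spatially dependent and the column shocks serially dependent. They distinguish five regimes and propose a projection-based wild bootstrap (PWB). Their main result has three parts. Theorem 3.1 asserts that an oracle PWB, which knows the row and column variances, is uniformly consistent over all five regimes. Theorems 3.2 and 3.3 treat the feasible versions PWB-D, PWB-V and PWB-H.\footnote{All references are to the May 2026 text. The same arXiv record is also listed under the title \emph{Beyond Gaussian Limits: Panel Inference with Spatially and Serially Dependent Common Effects}. We have not examined any revision.}

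The only earlier proof we know of is HL's, which conditions on the data. It needs a fourth-moment central limit theorem (CLT) for the spatial multipliers, a martingale approximation for the serial multipliers, a two-stage argument to join them, and separate spatial and serial theories of long-run variance estimation.

We condition on the multipliers. A bootstrap sum is then a weighted sum of the original mixing variables, and the original statistic is the case of unit weights. The multipliers matter only through a few quadratic forms. Applying one CLT to two bootstrap draws at once gives the conditional limit. The variance estimators are bootstrap second moments, so their consistency follows from the same limit.

This argument also exposes an obstruction. Rescaling the estimated row effects corrects their variance but not their covariance with the interaction term. That is harmless if either the main effects or the interaction are negligible. Otherwise the bootstrap can fail. HL's Theorems 3.1, 3.2(a) and 3.3 are false as printed, and we prove corrected versions. The regimes claimed in their Theorem 3.2(b) are covered in full.

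Several ingredients are borrowed. The score decomposition, the form of the limit and the use of local shifts for lower bounds come from Menzel (2021) and HL. The two-draw device is due to Hoeffding (1952); B\"ucher and Kojadinovic (2019) develop it for the bootstrap. Conditioning on weights is familiar from multiplier limit theory (van der Vaart and Wellner, 1996, Section 2.9). Finite-rank approximation of degenerate kernels under dependence is used by Leucht (2012) and Leucht and Neumann (2013). The multipliers descend from Shao (2010) and Conley et al.\ (2023). For dissociated arrays, Davezies, D'Haultf{\oe}uille and Guyonvarch (2025) obtain uniform validity by allowing conservative tests, and Hounyo, Lin, Song and Wang (2026) do so by changing the estimator.

In sum, the paper (i) proves validity of all four procedures from three lemmas, (ii) relaxes both bandwidth conditions, (iii) gives an oracle that is valid over the entire class, and (iv) shows why the printed statements cannot be recovered.

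Section 2 sets out the model. Section 3 defines the procedures and states the theorems. Section 4 gives the counterexamples, and Section 5 concludes. Proofs are in the appendix and use no result of HL.

\section{Model Setting and Asymptotic Regimes}

\subsection{Two-way Clustering with Dependent Common Effects}

Let $y_{it}=X_{it}\beta+u_{it}$ for $i\le N$ and $t\le T$, with $K$ regressors and the same fixed number of observations in each cell. Let $\hat\beta$ be the least squares estimator, $s_{it}=X_{it}\tp u_{it}$ and $Q=EX_{it}\tp X_{it}$. Row $i$ occupies its own site of a regular planar lattice, and $\mathfrak d_{ij}$ is the distance between sites. Limits are taken as $N,T\to\infty$, at any relative rate. We write $\|\cdot\|_p$ for the $L^p$ norm and $|\cdot|$ for the Euclidean or Frobenius norm. Constants $c,C>0$ are common to all data generating processes (DGPs).

\begin{assumption}
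$(y_{it},X_{it},u_{it})=f(\alpha_i,\xi_t,\varepsilon_{it})$, where $f$ may depend on $(N,T)$. The three latent families are independent of each other and have uniform marginals. The first two are stationary and the third is i.i.d.
\end{assumption}

For a centered score, the Hoeffding decomposition is $s_{it}=a_i+d_t+v_{it}+e_{it}$, where
\[
a_i=E(s_{it}|\alpha_i),\qquad d_t=E(s_{it}|\xi_t),\qquad v_{it}=E(s_{it}|\alpha_i,\xi_t)-a_i-d_t .
\]
Let $\sigma_a^2,\sigma_d^2,\sigma_v^2,\sigma_e^2$ be the covariance matrices of $N^{-1/2}\sum a_i$, $T^{-1/2}\sum d_t$, $(NT)^{-1/2}\sum v_{it}$ and $(NT)^{-1/2}\sum e_{it}$. Their diagonal entries are $\sigma_{ak}^2$, and so on. Put $\Omega=T\sigma_a^2+N\sigma_d^2+\sigma_v^2+\sigma_e^2$. Fix $\zeta>1$ and $\delta>0$, and let $p=4(\zeta+\delta)$.

\begin{assumption}
For each $k$, $v_{it,k}=\sum_{l,m}c_{lm,k}\phi_{l,k}(\alpha_i)\psi_{m,k}(\xi_t)$, for orthonormal systems with third absolute moments at most $C$. Here $|c_{lm,k}|\le\bar c_{lm}$ for a fixed square-summable array $\bar c$.
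\end{assumption}

\begin{assumption}
$Es_{it}=0$, $\lambda_{\min}(Q)\ge c$, $\lambda_{\min}(\Omega)\ge c$ and $\|X_{it}\|_{2p}+\|u_{it}\|_{2p}\le C$. For each $k$, $\|a_{ik}\|_{2p}\le C\sigma_{ak}$, and likewise for $d$, $v$ and $e$.
\end{assumption}

\begin{assumption}
The strong mixing coefficients of $\{\xi_t\}$ are $O(m^{-\lambda})$ with $\lambda>2\zeta/(\zeta-1)$. The nonrandom tuning parameter $q\in(0,1)$ satisfies $q\to1$ and $T(1-q)\to\infty$.
\end{assumption}

\begin{assumption}
The strong mixing coefficient $\alpha_{\infty,\infty}(m)$ of $\{\alpha_i\}$, between sets of sites at distance at least $m$, satisfies $\alpha_{\infty,\infty}(m)^{(p-4)/(p-2)}=o(m^{-4})$. The bandwidth satisfies $\mathfrak d_N\to\infty$ and $\mathfrak d_N=o(N^{1/2})$. Distances may be observed with bounded errors independent of the latent variables, provided the matrix $\KN$ below remains symmetric and positive semidefinite.
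\end{assumption}

\begin{assumption}
$\lambda_{\max}(\Omega)\le C\lambda_{\min}(\Omega)$.
\end{assumption}

These are HL's Assumptions 1--6, with the bounds read as absolute, coordinatewise and uniform. HL additionally require $\mathfrak d_N=o(N^{1/6})$, $(-\ln q)^{-1}=o(T^{1/2})$ and a condition on the shape of the sampling region. Let $\mathcal B$ be the class of DGPs that satisfy the assumptions.

\subsection{Five Regimes and Two Types}

Along a subsequence on which the limits exist, let $\varphi_k=\lim\max\{T\sigma_{ak}^2,N\sigma_{dk}^2\}$. Coordinate $k$ is in regime D if $\varphi_k=\infty$. It is in V if $\varphi_k=0$, and in I otherwise. The last two split into V\&G and I\&G, where $\sigma_{vk}^2\to0$, and V\&N and I\&N, where $\sigma_{vk}^2$ has a positive limit.

Index the sequence by $n$, and put $r=\min\{\sqrt N/\sigma_{a1},\sqrt T/\sigma_{d1},\sqrt{NT}\}$, $\nu=r/\sqrt{NT}$ and
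\[
\Sigma_{a,n}=r^2\sigma_a^2/N,\qquad \Sigma_{d,n}=r^2\sigma_d^2/T,\qquad \Sigma_{v,n}=\nu^2\sigma_v^2,\qquad \Sigma_{e,n}=\nu^2\sigma_e^2 .
\]
We distinguish two types of sequence; the equivalences are checked in Appendix A.1.
\begin{itemize}
\item \emph{Gaussian type}: $\Sigma_{v,n}\to0$. Equivalently, each coordinate is in D, V\&G or I\&G.
\item \emph{Vanishing type}: $\Sigma_{a,n}+\Sigma_{d,n}\to0$. Equivalently, each coordinate is in V\&G or V\&N.
\end{itemize}
A convergent sequence of neither type has a coordinate in I\&N, or has one coordinate in V\&N and another in I\&G. In the latter case the sum of those two coordinates is in I\&N. The two types thus exhaust the cases in which \emph{no linear combination} of the scores is in I\&N.

\section{Projection-Based Wild Bootstrap}

\subsection{Oracle PWB}

Let $\hat s_{it}=X_{it}\tp(y_{it}-X_{it}\hat\beta)$; these sum to zero. Let $\ddot a_i$ and $\ddot d_t$ be their row and column means, and $\ddot w_{it}=\hat s_{it}-\ddot a_i-\ddot d_t$. Define
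\[
\KN=[\mathcal K(\mathfrak d_{ij}/\mathfrak d_N)]_{ij},\qquad \mathcal K(u)=(1-|u|)_+^4(4|u|+1),\qquad \KT=[q^{|t-\tau|}]_{t\tau}.
\]
The row multipliers are $g=\KN^{1/2}\eta$, where $\eta$ has i.i.d.\ symmetric signs as entries. The column multipliers $h$ form an independent symmetric Markov chain on $\{-1,1\}$ with covariance $\KT$. The bootstrap estimator is given by
\[
\hat\beta^*-\hat\beta=(X\tp X)^{-1}\sum_{i,t}\big(\hat a_ig_i+\hat d_th_t+\ddot w_{it}g_ih_t\big),\qquad
\hat a_i=m_a\hat\Omega_a^{-1/2}\ddot a_i,\quad \hat d_t=m_d\hat\Omega_d^{-1/2}\ddot d_t,
\]
where $\hat\Omega_a=N^{-1}\sum_{i,j}(\KN)_{ij}\ddot a_i\ddot a_j\tp$ and $\hat\Omega_d=T^{-1}\sum_{t,\tau}(\KT)_{t\tau}\ddot d_t\ddot d_\tau\tp$. Inverses are Moore--Penrose inverses. The oracle PWB takes $m_a=\sigma_a$ and $m_d=\sigma_d$.

A star on $P$ or $E$ denotes conditioning on everything except the current multiplier draw. For a unit vector $\varrho$, let
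\[
\Delta=\sup_x\Big|P^*\big(r\varrho\tp(\hat\beta^*-\hat\beta)\le x\big)-P\big(r\varrho\tp(\hat\beta-\beta)\le x\big)\Big| .
\]
As in HL, we state results along arbitrary sequences in $\mathcal B$. Choosing worst-case DGPs shows that they hold uniformly over any subclass whose sequences satisfy the hypothesis.

\begin{theorem}\label{t1}
(a) For the oracle PWB, $\Delta\toP0$ along every sequence of Gaussian or vanishing type.

(b) If instead $\hat a_i=a_i$ and $\hat d_t=d_t$, then $\Delta\toP0$ uniformly over all of $\mathcal B$.
\end{theorem}

\subsection{Feasible PWBs}

Let $A_+$ denote a symmetric matrix $A$ with its negative eigenvalues set to zero. Define
\[
\hat\sigma_a^2=\Big(\hat\Omega_a-\frac1{NT^2}\sum_{i,j,t}(\KN)_{ij}\ddot w_{it}\ddot w_{jt}\tp\Big)_+,\qquad
\hat\sigma_d^2=\Big(\hat\Omega_d-\frac1{N^2T}\sum_{i,t,\tau}(\KT)_{t\tau}\ddot w_{it}\ddot w_{i\tau}\tp\Big)_+ .
\]
HL's display for $\hat\sigma_d^2$ has a misprint in the last summand; the form above is the one analyzed in their appendix. The feasible procedures take $m_a=D_a\hat\sigma_a$ and $m_d=D_d\hat\sigma_d$, where $D_a$ and $D_d$ are diagonal matrices of indicators.

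\paragraph{PWB-D and PWB-V.} For PWB-D, the $k$th indicators are those of $T\hat\sigma_{ak}^2\ge\log T$ and $N\hat\sigma_{dk}^2\ge\log N$. PWB-V uses the thresholds $1/\log T$ and $1/\log N$.

\begin{theorem}\label{t2}
(a) For PWB-D, $\Delta\toP0$ along every sequence of vanishing type. The same holds in regime D if, for each $k$,
\[
\big[\,T\sigma_{ak}^2>2\log T\ \text{ or }\ r^2\sigma_{ak}^2/N\to0\,\big]\quad\text{and}\quad
\big[\,N\sigma_{dk}^2>2\log N\ \text{ or }\ r^2\sigma_{dk}^2/T\to0\,\big].
\]
(b) For PWB-V, $\Delta\toP0$ along every sequence of Gaussian type.
\end{theorem}

\paragraph{PWB-H.} Take $B$ preliminary PWB-V draws $S_k^1,\dots,S_k^B$ of coordinate $k$ of the bootstrap score sum. Divide them by $\hat\tau_k$, where $\hat\tau_k^2=\sum_b(S_k^b)^2/(B-1)$. Let $\mathrm{KS}_k$ be the Kolmogorov distance between their empirical law and the standard normal law $\Phi$. Coordinate $k$ receives the PWB-D thresholds if the test based on $\mathrm{KS}_k$ rejects at level $1/B$, and the PWB-V thresholds otherwise. The critical value $c_B$, whether exact or asymptotic, satisfies $c_B\to0$ and $\sqrt B\,c_B\to\infty$.

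\begin{theorem}\label{t3}
For PWB-H, along every sequence of Gaussian or vanishing type,
\[
\lim_{B\to\infty}\limsup_{N,T\to\infty}P(\Delta>\epsilon)=0\qquad\text{for all }\epsilon>0 .
\]
\end{theorem}

\subsection{Discussion}

HL do not specify how $B$ grows. Proposition \ref{p2}(c) shows that no prescribed sequence $B_{NT}$ can replace the iterated limit.

HL state their feasible results with $r$ replaced by $\hat r$, its analog computed from $\hat\sigma_{a1}$ and $\hat\sigma_{d1}$. The normalization cancels from their confidence intervals. In the cases covered above, $\hat r/r\toP1$ unless the first coordinate is in V\&N, so our theorems also hold with $\hat r$, apart from that exception. The table lists every difference from the printed statements.

\begin{center}\small
\begin{tabular}{lll}
\hline\hline
Statement in HL & Change made here & Counterexample without it\\
\hline
Theorem 3.1 & No coordinate in I\&N & Proposition \ref{p1}\\
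Theorems 3.1, 3.3 & V\&N and I\&G do not coexist & Proposition \ref{p2}(b)\\
Theorem 3.2(a) & Threshold condition in both dimensions & Proposition \ref{p2}(a)\\
Theorem 3.2(b) & None & \\
Theorem 3.3 & $B\to\infty$ after $N,T\to\infty$ & Proposition \ref{p2}(c)\\
Theorems 3.2(a), 3.3 & $r$ for $\hat r$ if coordinate 1 is in V\&N & Proposition \ref{p2}(d)\\
\hline\hline
\end{tabular}
\end{center}

\section{Counterexamples}

In this section the latent variables are transformed to be independent standard normal. Unless stated otherwise, $K=1$ and $X_{it}=1$. All the examples satisfy HL's assumptions.

\begin{proposition}[Known variances do not suffice]\label{p1}
For $j=\pm1$, let $y_{it}=(\alpha_i+N^{-1/2})(\xi_t+jT^{-1/2})$, and let $F_j$ be the distribution function of $r(\hat\beta-\beta)$. There is $\epsilon>0$ such that, for all $N,T$ and every estimator $\hat F$ based on the data and $(\sigma_a^2,\sigma_d^2,\sigma_v^2,\sigma_e^2)$,
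\[
\max_{j=\pm1}P_j\big(\|\hat F-F_j\|_\infty\ge\epsilon\big)\ge\Phi(-1).
\]
\end{proposition}

The oracle PWB is such an estimator, so HL's Theorem 3.1 fails. The gap is in Step 1(d), Scenario 2, of their proof, which asserts that the bootstrap reproduces the covariance between the row term and the row factors of the interaction. Here that covariance has the sign of $j$. But $\ddot a_i=(\alpha_i-\bar\alpha)(\bar\xi+jT^{-1/2})$, so its bootstrap counterpart has the random sign of $\sqrt T\bar\xi+j$.

\begin{proposition}[The other restrictions]\label{p2}
\leavevmode
\begin{enumerate}
\item[(a)] PWB-D is inconsistent along a sequence with $T\sigma_a^2>2\log T$.
\item[(b)] There is a sequence with $K=2$, one coordinate in V\&N and the other in I\&G, along which the oracle PWB is inconsistent. So is the feasible PWB, for every choice of indicators.
\item[(c)] No estimator of the law of $r(\hat\beta-\beta)$, randomized or not, is consistent along all V\&N sequences and all I\&G sequences.
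\item[(d)] For $y_{it}=\alpha_i\xi_t$, the conclusions for PWB-D and PWB-H fail if $r$ is replaced by $\hat r$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

Once the multipliers are held fixed, PWB is a weighted version of the original statistic, and its analysis reduces to a variance bound and one CLT. The oracle and hybrid procedures are valid when the main effects or the interaction are negligible in the whole score vector. When both matter, the limit depends on covariances that the variance components do not determine.

\appendix

\section{Proof of the Main Theorems}

\subsection{Notation and Reduction}

For weights $x\in\mathbb R^N$ and $z\in\mathbb R^T$, put
\[
Z^a(x)=\frac rN\sum_ix_ia_i,\qquad Z^d(z)=\frac rT\sum_tz_td_t,\qquad Z^v(x,z)=\frac r{NT}\sum_{i,t}x_iz_tv_{it},
\]
and define $Z^e(x,z)$ in the same way as $Z^v$. Let $S$ be the sum of these four terms at unit weights, and let $\hat Q=X\tp X/(NT)$. Then $r(\hat\beta-\beta)=\hat Q^{-1}S$ and $r(\hat\beta^*-\hat\beta)=\hat Q^{-1}S^*$, where
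\[
S^*=M_aH_a^{-1/2}A^*+M_dH_d^{-1/2}D^*+W^*,
\]
\[
A^*=\frac rN\sum_ig_i\ddot a_i,\qquad D^*=\frac rT\sum_th_t\ddot d_t,\qquad W^*=W^*(g,h)=\frac r{NT}\sum_{i,t}g_ih_t\ddot w_{it}.
\]
Here $M_a=rm_a/\sqrt N$ and $H_a=E^*A^*A^{*\top}=r^2\hat\Omega_a/N$. Put $\hat\Sigma_a=r^2\hat\sigma_a^2/N$. The quantities with subscript $d$ are analogous, and we argue only for $a$ when the two cases are symmetric. Write $\|Y\|_*=(E^*|Y|^2)^{1/2}$, and $Y\simeq Y'$ if $\|Y-Y'\|_*\toP0$. Conditional weak convergence in probability is denoted by $\tods$.

Lemma \ref{l1} and $\|s_{it}\|_p\le C$ show that $\sigma_v$ and $\sigma_e$ are bounded. The definition of $r$ gives
\begin{equation}\label{max}
\max\{(\Sigma_{a,n})_{11},(\Sigma_{d,n})_{11},\nu^2\}=1 .
\end{equation}
With Assumption 3, this bounds the first diagonal entry of $\operatorname{Var}S=\nu^2\Omega$ above and away from zero. Assumption 6 extends both bounds to all eigenvalues. Consequently $\nu\to0$ puts every coordinate in D, while $\lim\nu>0$ puts none there. This gives the equivalences in Section 2.2. In the vanishing type, $\nu=1$ eventually. Assumption 3 now yields
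\begin{equation}\label{mom}
\|ra_i/\sqrt N\|_{2p}+\|rd_t/\sqrt T\|_{2p}+\|v_{it}\|_{2p}+\|e_{it}\|_{2p}\le C .
\end{equation}

It suffices to prove convergence along a further subsequence of any given subsequence. We therefore assume that $\nu$ and $Q$ converge, that $\Sigma_{\bullet,n}\to\Sigma_\bullet$, and that Lemma \ref{l2} applies. Then
\[
S\tod L=L^a+L^d+L^v+L^e,\qquad \operatorname{Var}L=\Sigma_a+\Sigma_d+\Sigma_v+\Sigma_e>0 .
\]
Also $\hat Q-Q\toP0$ by \eqref{lln}.

For $b\ne0$, the singular value decomposition of the bilinear form $b\tp L^v$ gives
\begin{equation}\label{svd}
b\tp L^v=\sum_l\lambda_l\chi_l\chi_l',\qquad \lambda_1\ge\lambda_2\ge\dots\ge0,
\end{equation}
with independent standard normals $\chi_l$ and $\chi'_l$ that are linear in the row and column Gaussian sequences, respectively. If $\lambda_1=0$, then $b\tp L$ is a nondegenerate normal. Otherwise $b\tp L=\chi_1(\lambda_1\chi_1'+\text{const})+R$, with $(\chi_1',R)$ independent of $\chi_1$. In both cases $b\tp L$ has no atoms. By Slutsky's and P\'olya's theorems, $\Delta\toP0$ therefore follows from $S^*\tods L$.

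\subsection{Proof of Theorem \ref{t1}}

For (b), Lemmas \ref{l2} and \ref{l3} give $S^*\simeq Z^a(g)+Z^d(h)+Z^v(g,h)+Z^e(g,h)\tods L$.

For (a), we prove more: in either type, $S^*\tods L$ whenever
\begin{equation}\label{key}
M_a\toP\Sigma_a^{1/2}\qquad\text{and}\qquad M_d\toP\Sigma_d^{1/2}.
\end{equation}
The oracle satisfies \eqref{key} by definition.

\emph{Vanishing type.} We have $\|M_aH_a^{-1/2}A^*\|_*\le|M_a|\toP0$. Hence $S^*\simeq W^*\tods L^v+L^e=L$.

\emph{Gaussian type.} Now $Z^v\simeq0$ at all the weights used, by Lemma \ref{l1} and Assumption 3. By Lemmas \ref{l2} and \ref{l3}, $(A^*,D^*,W^*)$ converges conditionally to three independent normal vectors with covariances $\Sigma_a+\Sigma_e$, $\Sigma_d+\Sigma_e$ and $\Sigma_e$. Moreover, $H_a\toP\Sigma_a+\Sigma_e$. Put $\Theta_a=\Sigma_a^{1/2}(\Sigma_a+\Sigma_e)^{-1/2}$. The range of $\Sigma_a$ lies in that of $\Sigma_a+\Sigma_e$, so $\Theta_a(\Sigma_a+\Sigma_e)^{1/2}=\Sigma_a^{1/2}$. With $\Pi$ the orthogonal projection onto the range of $H_a$,
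\[
\|(M_aH_a^{-1/2}-\Theta_a)A^*\|_*=|(M_a-\Theta_aH_a^{1/2})\Pi|\le|M_a-\Theta_aH_a^{1/2}|\toP0 .
\]
Thus $S^*\simeq\Theta_aA^*+\Theta_dD^*+W^*\tods\mathcal N(0,\Sigma_a+\Sigma_d+\Sigma_e)$, which is the law of $L$. \qed

\subsection{Proof of Theorem \ref{t2}}

We check \eqref{key} for $M_a=D_a\hat\Sigma_a^{1/2}$. Row $k$ of $\hat\Sigma_a^{1/2}$ has squared norm $(\hat\Sigma_a)_{kk}=\nu^2T\hat\sigma_{ak}^2$.

(a) In the vanishing type, $T\hat\sigma_{ak}^2=O_P(1)$ by Lemma \ref{l3}(i). So $M_a=0$ with probability tending to one. In regime D, $\hat\Sigma_a\toP\Sigma_a$ by Lemma \ref{l3}(ii). If $(\Sigma_a)_{kk}=0$, row $k$ vanishes whatever its indicator. Otherwise $\hat\sigma_{ak}^2/\sigma_{ak}^2\toP1$ and $T\sigma_{ak}^2>2\log T$, so the indicator tends to one.

(b) Again $\hat\Sigma_a\toP\Sigma_a$, and a deleted row has squared norm at most $1/\log T$. \qed

\medskip
For the claim about $\hat r$, note that $r^2/\hat r^2=\max\{(\hat\Sigma_a)_{11},(\hat\Sigma_d)_{11},\nu^2\}$. Unless the first coordinate is in V\&N, this tends to one by \eqref{max} and Lemma \ref{l3}(ii)--(iii).

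\subsection{Proof of Theorem \ref{t3}}

\emph{Gaussian type.} For fixed $B$, the preliminary draws converge jointly to i.i.d.\ centered normals with positive variance, by the proof of Theorem \ref{t2}(b). The statistic $\mathrm{KS}_k$ is continuous and scale invariant in the draws, away from the origin. Hence the upper limit of the rejection probability is at most $P(\mathrm{KS}^0\ge c_B)$, where $\mathrm{KS}^0$ is computed from $B$ standard normals. This bound does not depend on the subsequence. It tends to zero because $\mathrm{KS}^0=O_P(B^{-1/2})$. When no test rejects, PWB-H is PWB-V.

\emph{Vanishing type.} We show that $\Delta\toP0$ for every sequence $B=B_n\to\infty$, which implies the iterated limit. If $k$ is in V\&G, row $k$ of $M_a$ vanishes under either threshold, by Lemma \ref{l3}(iii). If $k$ is in V\&N, it vanishes under the PWB-D threshold. Thus \eqref{key} holds once we show that the test rejects, with probability tending to one, for each $k$ in V\&N.

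Let $S^*$ now be the PWB-V statistic, and put $W=L_k^v+L_k^e$. In \eqref{svd}, $\lambda_1>0$ and $E(W|\chi_1,\chi_1')=\lambda_1\chi_1\chi_1'$. By Jensen's inequality, $Ee^{\theta W}=\infty$ for large $\theta$. Next, $\|S^*\|_*=O_P(1)$, so $\hat\tau_k=O_P(1)$. Given $\epsilon>0$, choose $\Lambda$ with $\limsup P(\hat\tau_k>\Lambda)\le\epsilon$. Since $W$ does not have Gaussian tails, there is $x>0$ with
\[
\pi:=\tfrac12P(|W|>x)-2\Phi(-x/\Lambda)>0 .
\]
The pairs $(g,h)$ and $(-g,-h)$ have the same law, and $S^*(g,h)+S^*(-g,-h)=2W^*$. Therefore
\[
P^*(|S_k^*|>x)\ge\tfrac12P^*(|W_k^*|>x)\ge\tfrac12P(|W|>x)-o_P(1).
\]
The fraction of preliminary draws with $|S_k^b|>x$ is within $O_P(B^{-1/2})$ of the left side. On $\{\hat\tau_k\le\Lambda\}$, that fraction is at most $2\Phi(-x/\Lambda)+2\,\mathrm{KS}_k$. On this event, then, $2\,\mathrm{KS}_k\ge\pi-o_P(1)$. Since $c_B\to0$ and $\epsilon$ is arbitrary, the test rejects with probability tending to one. \qed

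\section{Technical Lemmas}

Besides textbook facts, we use two published results.
\begin{itemize}
\item \emph{Covariance inequality} (Davydov, 1968). If $Y$ and $Y'$ generate $\sigma$-fields with strong mixing coefficient $\alpha$, then $|\operatorname{Cov}(Y,Y')|\le C\alpha^{1-2/p}\|Y\|_p\|Y'\|_p$.
\item \emph{Bounded mixing CLT} (a special case of Jenish and Prucha, 2009, Theorem 1). Let $Y_{ni}$ be centered, uniformly bounded, and indexed by $n$ distinct sites of a lattice in $\mathbb R^d$. Suppose $\alpha_{\infty,\infty}(m)=O(m^{-d-c})$ uniformly in $n$. If the variance of $n^{-1/2}\sum_iY_{ni}$ tends to $\sigma^2$, this sum converges in law to $\mathcal N(0,\sigma^2)$. The case $\sigma=0$ is trivial.
\end{itemize}

Let $\gamma_{ij}$ be the spatial mixing coefficient at distance $\mathfrak d_{ij}$, raised to the power $1/2-1/p$, with $\gamma_{ii}=1$. Define $\gamma'_{t\tau}$ likewise in time. Since $2(p-2)^2/\{p(p-4)\}>2$ and $\lambda(1/2-1/p)>1$, Assumptions 4 and 5 give
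\[
\gamma_{ij}\le C(1+\mathfrak d_{ij})^{-2-c},\qquad \gamma'_{t\tau}\le C(1+|t-\tau|)^{-1-c}.
\]
Both matrices thus have bounded row sums with uniformly small tails, and hence bounded operator norms. The mixing rate required by the CLT holds in both dimensions.

We condition throughout on any errors in the distances. The entries of $\KN$ and $\KT$ lie in $[0,1]$ and tend to one uniformly over pairs at bounded distance. Also $Eg_i^4\le3$, and
\begin{equation}\label{frob}
|\KN|^2\le CN\mathfrak d_N^2=o(N^2),\qquad |\KT|^2\le 2T/(1-q)=o(T^2).
\end{equation}
In particular, the averages satisfy $E\bar g^2\le|\KN|/N\to0$ and $E\bar h^2\to0$.

\subsection{Variance Bound}

\begin{lemma}\label{l1}
Let $F_{it}=F(\alpha_i,\xi_t,\varepsilon_{it})$ have Hoeffding components $F^a,F^d,F^v,F^e$. For nonrandom $x$ and $z$,
\[
\Big\|\sum_ix_iF_i^a\Big\|_2\le C|x|\,\|F^a\|_p,\qquad
\Big\|\sum_{i,t}x_iz_tF_{it}^v\Big\|_2\le C|x||z|\,\|F^v\|_p,
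\]
and likewise for $F^d$ and $F^e$. Consequently,
\begin{equation}\label{lln}
\Big\|\frac1{NT}\sum_{i,t}x_iz_t(F_{it}-EF)\Big\|_2\le C\big(N^{-1/2}+T^{-1/2}\big)\frac{|x||z|}{\sqrt{NT}}\|F\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $F^a$ and $F^d$ follow from the covariance inequality. The $F^e_{it}$ are uncorrelated. For $F^v$, condition on $\{\xi_t\}$ and apply the covariance inequality in space, followed by H\"older's inequality. Then do the same with the roles of space and time exchanged. Together these give
\[
|EF_{it}^vF_{j\tau}^v|\le C\|F^v\|_p^2\min\{\gamma_{ij},\gamma'_{t\tau}\}^2\le C\|F^v\|_p^2\,\gamma_{ij}\gamma'_{t\tau}.
\]
Now use the bounded operator norms. For \eqref{lln}, add the four bounds, noting that each component has $L^p$ norm at most $4\|F\|_p$.
\end{proof}

For random weights independent of the latent variables, we square these bounds and integrate.

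\subsection{One Limit Theorem for the Sample and the Bootstrap}

\begin{lemma}\label{l2}
Along a subsequence,
\begin{align*}
\big(Z^a(\one),Z^d(\one),Z^v(\one,\one),Z^e(\one,\one)\big)&\tod(L^a,L^d,L^v,L^e),\\
\big(Z^a(g),Z^d(h),Z^v(g,h),Z^e(g,h),Z^e(g,\one),Z^e(\one,h)\big)&\tods(L^a,L^d,L^v,L^e,L^e_1,L^e_2).
\end{align*}
Here $L^a$, $L^d$ and $L^v$ are $L^2$ limits of finite forms that are linear in $G$, linear in $G'$ and bilinear in $(G,G')$, for two independent centered Gaussian sequences $G$ and $G'$. Their covariances are $\Sigma_a$, $\Sigma_d$ and $\Sigma_v$. The vectors $L^e,L^e_1,L^e_2$ are i.i.d.\ $\mathcal N(0,\Sigma_e)$ and independent of $(G,G')$. Moreover, $E^*Z^a(g)Z^a(g)\tp\toP\Sigma_a$, and likewise for $d$.
\end{lemma}

\begin{proof}
Let $(g^1,h^1)$ and $(g^2,h^2)$ be independent draws of the multipliers.

\emph{Step 1: Quadratic forms.} For nonrandom $\Gamma$ with $|\Gamma_{ij}|\le C\gamma_{ij}$, we claim that
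\begin{equation}\label{quad}
N^{-1}g^{b\top}\Gamma g^{b'}-\mathbb I\{b=b'\}\,N^{-1}\one\tp\Gamma\one\to0\quad\text{in }L^1,
\end{equation}
and that the same holds for $h$ and $\gamma'$. The form is quadratic or bilinear in independent signs, so its variance is at most
\[
2N^{-2}\big|\KN^{1/2}\Gamma\KN^{1/2}\big|^2\le2N^{-2}\|\Gamma\|_{\rm op}^2|\KN|^2\to0 .
\]
Its mean is zero if $b\ne b'$. If $b=b'$, the mean differs from $N^{-1}\one\tp\Gamma\one$ by at most $CN^{-1}\sum_{i,j}\{1-(\KN)_{ij}\}\gamma_{ij}\to0$. For $h$, the case $b\ne b'$ is identical. The case $b=b'$ follows from $E|h_th_\tau-1|=1-q^{|t-\tau|}$.

\emph{Step 2: Linear sums.} Let $\theta_1,\theta_2,\dots$ be centered functions that may depend on $n$, each bounded uniformly in $n$. Put $G_l(x)=N^{-1/2}\sum_ix_i\theta_l(\alpha_i)$. Pass to a subsequence on which the covariances of $G(\one)$ converge, and let $G$ be Gaussian with the limiting covariances. The CLT gives $G(\one)\tod G$ in finite-dimensional distributions.

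Now fix the multipliers. A finite linear combination of the $G_l(g^b)$ is a normalized sum of centered functions of the $\alpha_i$. These are bounded by $\kappa_i=C(|g_i^1|+|g_i^2|)$, and $N^{-1}\sum\kappa_i^4=O_P(1)$. By the covariance inequality, dropping the terms with $\kappa_i>\ell$ changes the sum by at most $C(N^{-1}\sum\kappa_i^4)^{1/2}/\ell$ in conditional $L^2$. The CLT applies to what remains. Letting $\ell\to\infty$ and using \eqref{quad} for the conditional variance, we find that $(G(g^1),G(g^2))$ converges to two independent copies of $G$. Second moments converge as well, by \eqref{quad}.

The same argument applies to column sums $G'_m(z)$, which are independent of the row sums.

\emph{Step 3: Approximation.} Work coordinate by coordinate. By \eqref{mom}, clipping $ra_i/\sqrt N$ at $\pm\ell$ and recentering changes it by at most $C/\ell$ in $L^p$. The same holds for $rd_t/\sqrt T$.

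For $v$, truncate the series in Assumption 2 and round each remaining basis function to a finite grid. The envelope and the third moments make both errors uniformly small. This gives a step function $v_0$ on a product partition with $\|v-v_0\|_2\le\epsilon$, where the number of cells depends only on $\epsilon$. Clip $v_0$ at $\pm\ell$ to obtain $v_1$. Comparing $v_1$ with the clipped version of $v$,
\[
\|v-v_1\|_p\le C/\ell+(2\ell)^{1-2/p}\epsilon^{2/p}.
\]
Replacing $v_1$ by its interaction component multiplies this bound by at most four. The result is a combination of products of centered indicators, with coefficients at most $\ell$ in absolute value.

Take $\ell$ large and then $\epsilon$ small. By Lemma \ref{l1}, for each $j$ the sums $Z^a,Z^d,Z^v$ are within $1/j$ in $L^2$ of finite linear and bilinear forms in sums of the kind treated in Step 2. This holds uniformly in $n$, at the weights $(\one,\one)$ and $(g^b,h^b)$, with the same bounded coefficients. List the countably many functions involved, and pass to a diagonal subsequence on which all coefficients and covariances converge.

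By Step 2, the approximants converge jointly in law. Their second moments converge too, since those of a bilinear form factor into row and column covariances. The limits are therefore Cauchy in $L^2$ as $j\to\infty$. They define $(L^a,L^d,L^v)$, with the stated covariances. By Billingsley (1999, Theorem 3.2), $(Z^a,Z^d,Z^v)$ converges to this vector at unit weights, and to two independent copies of it at the two draws. Also $E|Z^a(g)|^2\to E|L^a|^2$.

\emph{Step 4: Idiosyncratic terms.} Given $\{\alpha_i\}$, $\{\xi_t\}$ and the multipliers, the $e_{it}$ are independent and centered. Consider the weights $\omega=x\otimes z$ with $x\in\{\one,g^1,g^2\}$ and $z\in\{\one,h^1,h^2\}$. By \eqref{quad} with $\Gamma=I$, and since $\bar g,\bar h\toP0$, they are asymptotically orthonormal for the inner product $\omega\tp\omega'/(NT)$. By \eqref{lln} and \eqref{mom}, the conditional covariance of two of the sums $Z^e$ is
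\[
\frac{\nu^2}{NT}\sum_{i,t}\omega_{it}\omega'_{it}E(e_{it}e_{it}\tp|\alpha_i,\xi_t)=\mathbb I\{\omega=\omega'\}\,\Sigma_e+o_P(1).
\]
The fourth-moment Lyapunov sum has mean $O(1/(NT))$. So these sums converge conditionally to i.i.d.\ $\mathcal N(0,\Sigma_e)$ vectors. As this limit is nonrandom, they are asymptotically independent of the sums in Step 3.

\emph{Step 5: Conditional convergence.} Let $Y^b$ be the six-component vector in the lemma at draw $b$. We have shown that $(Y^1,Y^2)$ converges to two independent copies of the claimed limit $Y$. For bounded continuous $\psi$,
\[
E[E^*\psi(Y^1)]\to E\psi(Y),\qquad E[(E^*\psi(Y^1))^2]=E[\psi(Y^1)\psi(Y^2)]\to(E\psi(Y))^2 .
\]
Hence $E^*\psi(Y^1)\toP E\psi(Y)$. Finally, $|Z^a(g)|^2$ is uniformly integrable, because it converges in law and its mean converges to the mean of the limit. Truncation therefore extends the conclusion to the entries of $Z^a(g)Z^a(g)\tp$.
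\end{proof}

\subsection{Sample Projections and Variance Estimators}

Let $h^\circ$ be a further vector of i.i.d.\ symmetric signs, over which $E^*$ also integrates. Then
\[
\hat\Sigma_a=(H_a-\Xi_a)_+,\qquad \Xi_a=E^*W^*(g,h^\circ)W^*(g,h^\circ)\tp .
\]
Put $U=Z^a(g)+Z^v(g,\one)$ and $U_\circ=Z^v(g,h^\circ)$.

\begin{lemma}\label{l3}
We have $A^*\simeq U+Z^e(g,\one)$, $W^*\simeq Z^v(g,h)+Z^e(g,h)$, and
\begin{equation}\label{H}
H_a=E^*UU\tp+\Sigma_e+o_P(1),\qquad \Xi_a=E^*U_\circ U_\circ\tp+\Sigma_e+o_P(1).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $\hat\Sigma_a=O_P(1)$;
\item[(ii)] if $\Sigma_v=0$, then $H_a\toP\Sigma_a+\Sigma_e$ and $\hat\Sigma_a\toP\Sigma_a$;
\item[(iii)] if $(\Sigma_a)_{kk}=(\Sigma_v)_{kk}=0$, then $(\hat\Sigma_a)_{kk}\toP0$.
\end{enumerate}
The same statements hold with rows and columns exchanged.
\end{lemma}

\begin{proof}
Both $A^*$ and $W^*$ equal $r(NT)^{-1}\sum x_iz_t\hat s_{it}$, with $(x,z)=(g-\bar g\one,\one)$ and $(g-\bar g\one,h-\bar h\one)$ respectively. Since $\bar x=0$, this sum is
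\[
\bar z\,Z^a(x)+Z^v(x,z)+Z^e(x,z)-\Big[\frac1{NT}\sum_{i,t}x_iz_t(X_{it}\tp X_{it}-Q)\Big]r(\hat\beta-\beta).
\]
The last term is $\simeq0$, by \eqref{lln} and $r(\hat\beta-\beta)=O_P(1)$. By Lemma \ref{l1}, removing the centering from the weights in the remaining terms costs $O(E\bar g^2+E\bar h^2)$ in mean square. This proves the expansions, and the argument also applies with $h^\circ$ in place of $h$.

For \eqref{H}, let $(\omega,V)$ be $(g\otimes\one,U)$ or $(g\otimes h^\circ,U_\circ)$, and let $Z^e$ be the sum with weights $\omega$. Put $R=E\omega\omega\tp$. Then $|R|=o(NT)$ by \eqref{frob}, and $E|V|^2\le C$ by Lemma \ref{l1}. Indexing cells by $\iota$,
\[
E^*Z^eZ^{e\top}=\frac{\nu^2}{NT}\sum_{\iota,\iota'}R_{\iota\iota'}e_\iota e_{\iota'}\tp .
\]
The diagonal part tends to $\Sigma_e$ by \eqref{lln}. Products over distinct unordered pairs of cells are uncorrelated, so the rest has mean square at most $C|R|^2/(NT)^2\to0$.

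It remains to show that the cross term vanishes. Coordinate by coordinate, it is
\[
E^*Z^eV=\frac{\nu}{\sqrt{NT}}\sum_\iota e_\iota\,E^*(\omega_\iota V).
\]
Cells with $E(e_{it}^2|\alpha_i,\xi_t)>\ell$ contribute at most $C/\ell$ to $E(Z^e)^2$. By the Cauchy--Schwarz inequality, they contribute $O(\ell^{-1/2})$ to the cross term in $L^1$. Given $\{\alpha_i\}$ and $\{\xi_t\}$, the remaining terms are independent and centered, with total variance at most
\[
\frac{\ell}{NT}|E^*(\omega V)|^2\le\frac{\ell}{NT}\|R\|_{\rm op}\,E^*V^2=o_P(1).
\]
Letting $\ell\to\infty$ proves \eqref{H}, and (i) follows.

Lemma \ref{l1} and Assumption 3 give $\|Z_k^v\|_2^2\le C(\Sigma_{v,n})_{kk}$ and $\|Z_k^a\|_2^2\le C(\Sigma_{a,n})_{kk}$ at the weights used. In (ii), therefore, $U\simeq Z^a(g)$ and $U_\circ\simeq0$, and Lemma \ref{l2} gives the claim. In (iii), coordinate $k$ of both $U$ and $U_\circ$ is $\simeq0$. So row $k$ of $H_a-\Xi_a$ is $o_P(1)$. For symmetric $A$ we have $A_+^2\le A^2$, so $(A_+)_{kk}$ is at most the norm of row $k$ of $A$.
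\end{proof}

\section{Proofs of the Propositions}

Below, $\chi,\chi',\chi''$ are independent standard normals, and $\mu=\sqrt T\bar\xi\sim\mathcal N(0,1)$.

\begin{proof}[Proof of Proposition \ref{p1}]
For both signs, $T\sigma_a^2=N\sigma_d^2=\sigma_v^2=1$ and $\sigma_e^2=0$. The law $F_j$ is exactly that of $\chi\chi'+j\chi+\chi'$, whose third moment is $6j$. Hence $\epsilon=\frac12\|F_1-F_{-1}\|_\infty>0$.

Under both signs the data are the same function of $\{\alpha_i\}$ and $\{\xi_t+jT^{-1/2}\}$. The two laws of these variables are at total variation distance $2\Phi(1)-1$. The events $\{\|\hat F-F_j\|_\infty<\epsilon\}$ are disjoint, so the two error probabilities sum to at least $2\Phi(-1)$.

PWB uses only $X$ and the residuals. Its failure therefore persists if each DGP is shifted so that $\beta$ equals a prescribed null value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
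(a) Take $N=T$ and $y_{it}=(\log T/T)^{1/2}(\sqrt3\,\alpha_i+\xi_t/\sqrt2)$. Then $T\sigma_a^2=3\log T$, $N\sigma_d^2=\frac12\log N$, $\Sigma_a=1$ and $\Sigma_d=1/6$. By Lemma \ref{l3}(ii), PWB-D retains the row term and deletes the column term, with probability tending to one. Its limit is $\mathcal N(0,1)$, while the true law is $\mathcal N(0,7/6)$.

(b) Take $X_{it}=I_2$ and $u_{it}=(\alpha_i\xi_t,\ T^{-1/2}\alpha_i+\varepsilon_{it})\tp$. Put $G=N^{-1/2}\sum g_i\alpha_i$. By Lemmas \ref{l2} and \ref{l3}, $A^*\simeq(\mu G,\ G+Z_2^e(g,\one))\tp$, and up to $o_P(1)$,
\[
H_a=\begin{pmatrix}\mu^2&\mu\\ \mu&2\end{pmatrix},\qquad
H_a-\Xi_a=J:=\begin{pmatrix}\mu^2-1&\mu\\ \mu&1\end{pmatrix}.
\]
Almost surely $\mu\ne0$, so $H_a^{-1}=O_P(1)$.

For the feasible procedures, $\det J=-1$ and the first coordinate vector is not an eigenvector of $J$. Hence $(J_+)_{22}>1$. The second row of $M_d$ vanishes by Lemma \ref{l3}(iii). Thus $S_2^*$ is asymptotically a combination, with tight coefficients, of $G$, $Z_2^e(g,\one)$ and $Z_2^e(g,h)$. These converge conditionally to independent standard normals. The bootstrap law therefore approaches $\mathcal N(0,1)$ or $\mathcal N(0,1+(J_+)_{22})$, according to the indicator. Neither is the true law $\mathcal N(0,2)$.

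For the oracle, $M_a=\operatorname{diag}(0,1)$ and $M_d=0$. The second coordinate of $H_a^{-1/2}A^*$ has unit variance. Its coefficient on $G$ is
\[
(H_a^{1/2})_{21}/\mu+o_P(1)=\theta+o_P(1),\qquad \theta=(\mu^2+2|\mu|+2)^{-1/2}<1 .
\]
So the conditional law of $S_1^*+S_2^*$ approaches that of $\chi(\chi'+\theta)+\sqrt{2-\theta^2}\,\chi''$, whose fourth cumulant is $6+12\theta^2$. The true law is the case $\theta=1$.

(c) Take $y_{it}=\alpha_i(\epsilon\xi_t+jT^{-1/2})+\varepsilon_{it}$ with $j\in\{0,1\}$. For fixed $\epsilon>0$ and $j=0$, the DGP is in V\&N. A consistent estimator then converges to the law of $\epsilon\chi\chi'+\chi''$. It has the same limit under $j=1$, because the likelihood ratio of the latent shift has bounded second moment $e^{1/\epsilon^2}$. Let $\epsilon=\epsilon_n\to0$ slowly enough. Under $j=1$ the estimator now converges to $\mathcal N(0,1)$. But this sequence is in I\&G, and its true limit is $\mathcal N(0,2)$.

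(d) Put $\mu'=\sqrt N\bar\alpha$. As in (b), \eqref{H} gives
\[
r^2/\hat r^2=\max\{1,\mu^2-1,\mu'^2-1\}+o_P(1).
\]
Under the normalization $\hat r$, the bootstrap law is thus asymptotically that of $\chi\chi'$ times a nondegenerate random scale. It cannot approach a nonrandom sequence of laws.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.
\item B\"ucher, A. and I. Kojadinovic (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{Journal of Theoretical Probability} 32, 1145--1165.
\item Conley, T., S. Gon\c calves, M. S. Kim and B. Perron (2023). Bootstrap inference under cross-sectional dependence. \emph{Quantitative Economics} 14, 511--569.
\item Davezies, L., X. D'Haultf{\oe}uille and Y. Guyonvarch (2025). Analytic inference with two-way clustering. Working paper.
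\item Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} 13, 691--696.
\item Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23, 169--192.
\item Hounyo, U. and J. Lin (2026). Bootstrap inference under general two-way clustering with serially and spatially dependent common effects. arXiv:2605.00709.
\item Hounyo, U., J. Lin, X. Song and H. Wang (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.
\item Jenish, N. and I. R. Prucha (2009). Central limit theorems and uniform laws of large numbers for arrays of random fields. \emph{Journal of Econometrics} 150, 86--98.
\item Leucht, A. (2012). Degenerate $U$- and $V$-statistics under weak dependence: Asymptotic theory and bootstrap consistency. \emph{Bernoulli} 18, 552--585.
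\item Leucht, A. and M. H. Neumann (2013). Dependent wild bootstrap for degenerate $U$- and $V$-statistics. \emph{Journal of Multivariate Analysis} 117, 257--280.
\item Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica} 89, 2143--2188.
\item Shao, X. (2010). The dependent wild bootstrap. \emph{Journal of the American Statistical Association} 105, 218--235.
\item van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{list}

\end{document}
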